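\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Mol}{\mathcal M}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathbf e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tpsi}{\widetilde\psi}
\newcommand{\tPsi}{{\widetilde\Psi}}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\tPhi}{{\widetilde\Phi}}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof of non-uniform painless decompositions]{A short proof of the non-uniform painless decomposition of anisotropic Besov and Triebel-Lizorkin spaces}
\author{Claude}
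\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabrelli, Molter and Romero proved that every expansive matrix and every well-spread set of translations admit a bandlimited window whose wavelet system decomposes all anisotropic Besov and Triebel-Lizorkin spaces at once. We give a short proof that covers all of their windows, with the same gap constant $1/4$. The dual system is built from one Fourier series and the contraction principle, without assuming Beurling's balayage theorem and without an auxiliary lattice expansion.

A second contraction gives the compactly supported version of the theorem, with no use of duality or interpolation theory.
\end{abstract}
\maketitle

\section{Introduction}

Besov and Triebel-Lizorkin spaces measure a distribution by the size of its pieces at different scales. In their anisotropic versions the scales are the powers of an \emph{expansive} matrix $A\in\R^{d\times d}$, one whose eigenvalues all have modulus greater than $1$. By the work of Frazier and Jawerth \cite{FJ}, extended by Bownik and Ho \cite{B05,BH,B07}, these spaces can be described through expansions in a wavelet system
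\[
W(\psi,A,\Lambda):=\bigl\{\,|\det A|^{-j/2}\psi(A^{-j}\cdot-\lambda)\ \big|\ j\in\Z,\ \lambda\in\Lambda\,\bigr\}
\]
with $\Lambda=\Z^d$.

When $\Lambda$ has no group structure, the difficulty is to find a well-localized dual system. Aldroubi, Cabrelli and Molter \cite{ACM} constructed windows for which $W(\psi,A,\Lambda)$ is a frame of $L^2(\R^d)$, by what is now called the generalized painless method. Cabrelli, Molter and Romero \cite{CMR} then showed that each of these frames has a single dual that works in every anisotropic Besov and Triebel-Lizorkin space. Localized duals are also provided by general discretization methods \cite{GHHLWW,RVV,KVV}. Those methods require a sampling density that depends on the desired localization, so they do not directly treat all the spaces together.

This article gives a simpler proof of the results of \cite{CMR}.

\subsection{Overview of the results}
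A set $\Lambda\subseteq\R^d$ is \emph{well-spread} if
\[
\sup_{x\in\R^d}\#\bigl(\Lambda\cap(x+[0,1]^d)\bigr)<\infty
\quad\text{and}\quad
\rho(\Lambda):=\sup_{x\in\R^d}\inf_{\lambda\in\Lambda}|x-\lambda|<\infty .
\]

\begin{theo*}[Cabrelli, Molter, Romero]
For every expansive matrix $A$ and every well-spread set $\Lambda$ there is a function $\psi$, with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$, such that $W(\psi,A,\Lambda)$ gives an atomic decomposition of all the spaces $\dot B^{\alpha,q}_p$ and $\dot F^{\alpha,q}_p$ associated with $A$, for $\alpha\in\R$ and $0<p,q\le\infty$.
\end{theo*}

The precise statement is Theorem \ref{th_band}. As in \cite{CMR}, it applies to every generalized painless window, allows doubling measures as weights, and produces one bandlimited dual for all the spaces. Theorem \ref{th_compact} is the version for compactly supported windows. In \cite{CMR} that version is proved for unweighted Triebel-Lizorkin spaces with $p,q\ge1$. The argument given here also covers Besov spaces, weights and exponents below $1$, and its dual consists of molecules.

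\subsection{Technical overview}
The proof in \cite{CMR} quotes three results: Beurling's balayage theorem with subexponentially decaying coefficients \cite{Be}, the $\phi$-transform expansion, and the upper bounds for lattice molecules. It expands a distribution on an auxiliary lattice, sweeps each lattice point onto $\Lambda$, and rearranges the resulting double series. The compactly supported case needs, in addition, the duality, complex interpolation and embedding theorems for Triebel-Lizorkin spaces.

Of these results we quote only the bounds for lattice molecules. They are part of the standard theory of the spaces and say nothing about reconstruction from $\Lambda$. Reconstruction comes from the following observation. Let $\nu(x)$ be a point of $\Lambda$ nearest to $x$, and let $\hat h$ be supported in $\{|\xi|\le R\}$, where $\theta:=2\pi R\rho(\Lambda)<\pi/2$. A Fourier series in one variable gives
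\[
h(x)=\cos\theta\,h(\nu(x))+\sum_\omega c_\omega h(x_\omega),
\qquad \sum_\omega|c_\omega|=\sin\theta<1,
\]
with explicit numbers $c_\omega$ and points $x_\omega$. Iterating this identity and inserting a bump function yields a sampling formula with localized functions $u_\lambda$. The dual of $\psi(\cdot-\lambda)$ is then $\tau*u_\lambda$, where $\tau$ is the usual Calder\'on companion of $\psi$. All the computations involve Schwartz functions, and distributions enter only by transposition.

Several of the ideas are old. The sampling formula (Lemma \ref{lem_sampling}) and its localization by a bump function go back to Beurling; see \cite[Theorem 2.2]{AB}. The ratio $\sin\theta$ already appears in his sampling constant $1/(1-\sin\theta)$, so Section \ref{sec_bal} should be seen as an explicit form of his balayage rather than as a new result. Olevskii and Ulanovskii \cite{OU} gave a short proof of the corresponding sup-norm inequality, based on the zeros of entire functions; see also \cite{AGR}. On that route the coefficients come from a further duality argument. The Fourier series used here is a finite-difference relative of the Riesz--Boas interpolation formula \cite[Chapter 11]{Bo}. Iteration of nearest-point approximations is familiar from the work of Feichtinger and Gr\"ochenig \cite{FG}. Finally, the idea of inverting a perturbation while retaining molecular estimates, used in Section \ref{sec_compact}, comes from \cite[Section 9]{FJ} and \cite{GHHLWW,RVV}.

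\subsection{Organization}
Sections \ref{sec_windows} and \ref{sec_spaces} describe the windows and the spaces. The proof of the main theorem occupies Sections \ref{sec_bal} and \ref{sec_main}. Section \ref{sec_compact} deals with compact supports, and Section \ref{sec_ext} records two by-products.

\section{The generalized painless windows}\label{sec_windows}

From now on $A$ is expansive and $\Lambda$ is well-spread. In particular,
\begin{equation}\label{eq_sum}
\sup_{x\in\R^d}\sum_{\lambda\in\Lambda}(1+|x-\lambda|)^{-d-1}<\infty .
\end{equation}
We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, $T_yf=f(\cdot-y)$ and $D_Af=|\det A|^{-1/2}f(A^{-1}\cdot)$. The closed Euclidean ball is denoted by $\overline B_r(x)$ and the transpose of $A$ by $A^t$. For $\gamma=(j,\lambda)$ we put $U_\gamma:=D_{A^j}T_\lambda$, so that $W(\psi,A,\Lambda)=\{U_\gamma\psi\}_{\gamma\in\Z\times\Lambda}$.

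\begin{deff}\label{def_window}
A function $\psi\in\Sch(\R^d)$, with $K:=\supp\hat\psi$, is a \emph{painless window} if
\begin{itemize}
\item[(P1)] $0\notin K\subseteq\overline B_r(\xi_0)$ for some $\xi_0\in\R^d$ and $r>0$ with $r\rho(\Lambda)<1/4$;
\item[(P2)] for every $\xi\ne0$ there is $j\in\Z$ such that $\hat\psi((A^t)^j\xi)\ne0$.
\end{itemize}
\end{deff}

\begin{remark}\label{rem_exist}
The windows of \cite{CMR} satisfy (P1), and their Fourier transforms have no zeros on $A^tV\setminus V$ for some bounded neighborhood $V$ of $0$. This implies (P2): given $\xi\ne0$, there is a largest $j$ with $(A^t)^j\xi\in V$, and then $(A^t)^{j+1}\xi\in A^tV\setminus V$.

Painless windows always exist. Fix $0<r<1/(4\rho(\Lambda))$, and let $V$ be an open ball about $0$ so small that $A^t\overline V\subseteq\{|\xi|<r\}$. Take $\hat\psi\in C_c^\infty(\{0<|\xi|<r\})$ equal to $1$ on the compact set $A^t\overline V\setminus V$.
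\end{remark}

Since $A$ is expansive, there is $\kappa>1$ such that $\norm{A^{-j}}\lesssim\kappa^{-j}$ for $j\ge0$. As $K$ is compact and avoids the origin, it follows that
\begin{equation}\label{eq_geo}
\min(|\xi|,|\xi|^{-1})\lesssim\kappa^{-|j|},\qquad \xi\in(A^t)^jK,\ j\in\Z .
\end{equation}

\section{Anisotropic spaces and molecules}\label{sec_spaces}

\subsection{Function and sequence spaces}
We use the spaces of \cite{B05,BH,B07}, as does \cite{CMR}. Let $\Sch_0$ be the space of Schwartz functions all of whose moments vanish. Its dual is $\Sch'/\mathcal P$, the space of tempered distributions modulo polynomials, with the weak-$*$ topology. The pairing $\ip{\cdot}{\cdot}$ extends the inner product of $L^2$.

Let $\mu$ be a measure that is doubling for the homogeneous quasi-norm $|\cdot|_A$ associated with $A$, for instance Lebesgue measure. Let $\alpha\in\R$, $0<p,q\le\infty$ and $Q_{j,k}:=A^j(k+[0,1]^d)$. For a sequence of functions $(F_j)_{j\in\Z}$ put $G_j:=|\det A|^{-j(\alpha+1/2)}|F_j|$. The Besov and Triebel-Lizorkin sizes of $(F_j)$ are, respectively,
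\[
\Bigl(\sum_j\norm{G_j}_{L^p(\mu)}^q\Bigr)^{1/q}
\qquad\text{and}\qquad
\Bigl\|\Bigl(\sum_jG_j^q\Bigr)^{1/q}\Bigr\|_{L^p(\mu)},
\]
with suprema if $q=\infty$. If $q<p=\infty$, the second expression is replaced by
\[
\sup_{s\in\Z,\,k\in\Z^d}\Bigl(\frac1{\mu(Q_{s,k})}\int_{Q_{s,k}}\sum_{j\le s}G_j^q\,d\mu\Bigr)^{1/q}.
\]
Fix $w\in\Sch$ satisfying (P2), with $\supp\hat w\subseteq[-1/2,1/2]^d\setminus\{0\}$. The choice $F_j=f*D_{A^j}w$ defines the quasi-norm of $\E=\dot B^{\alpha,q}_p$ or $\E=\dot F^{\alpha,q}_p$, a quasi-Banach space continuously embedded in $\Sch'/\mathcal P$. The choice $F_j=\sum_k|c_{j,k}|\mathbf 1_{Q_{j,k}}$ defines the corresponding space $\e(\Z^d)$ of sequences on $\Z\times\Z^d$.

Following \cite{CMR}, fix a partition of $\Lambda$ into finitely many sets $\{\lambda^s_k:k\in I^s\}$, where $I^s\subseteq\Z^d$ and $|\lambda^s_k-k|_\infty\le1$. For a sequence $c$ on $\Z\times\Lambda$, let $c^s_{j,k}:=c_{j,\lambda^s_k}$ if $k\in I^s$ and $c^s_{j,k}:=0$ otherwise. The space $\e(\Lambda)$ is defined by $\norm c_{\e(\Lambda)}:=\sum_s\norm{c^s}_{\e(\Z^d)}$.

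\subsection{Molecules}
For $n\in\N$ let
\[
\norm v_n:=\max_{|\beta|\le n}\sup_{x\in\R^d}(1+|x|)^{n+d+1}|\partial^\beta v(x)| .
\]
These norms define the topology of $\Sch$ and satisfy
\begin{equation}\label{eq_trans}
\norm{T_yv}_n\le(1+|y|)^{n+d+1}\norm v_n .
\end{equation}

\begin{deff}
A family $M=\{m_\gamma\}_{\gamma\in\Z\times\Lambda}$ of $C^n$ functions is a \emph{family of molecules of order $n$} if
\[
\norm M_n:=\sup_\gamma\norm{U_\gamma^{-1}m_\gamma}_n<\infty
\]
and the moments of each $m_\gamma$ vanish up to order $n$. These families form a Banach space $\Mol_n(\Lambda)$. The \emph{analysis} and \emph{synthesis} operators of $M$ are
\[
C_Mf:=(\ip f{m_\gamma})_\gamma,\qquad S_Mc:=\sum_\gamma c_\gamma m_\gamma .
\]
\end{deff}

We quote the molecular analysis and synthesis theorem for the lattice, from Section 5 of each of \cite{B05,BH,B07}.

\begin{theo}[Bownik; Bownik and Ho]\label{th_mol}
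For each space $\E$ there are $n$ and $C$ such that, for every $M\in\Mol_n(\Z^d)$,
\[
\norm{C_Mf}_{\e(\Z^d)}\le C\norm M_n\norm f_\E,
\qquad
\norm{S_Mc}_\E\le C\norm M_n\norm c_{\e(\Z^d)} .
\]
The series $S_Mc$ converges in $\Sch'/\mathcal P$. Given $A$, $\mu$ and $\alpha_0,p_0>0$, the same $n$ serves for all $|\alpha|\le\alpha_0$ and $p_0\le p,q\le\infty$.
\end{theo}

In those references a molecule is required to have a certain number of derivatives, of vanishing moments, and of powers of decay in $|\cdot|_A$. These numbers are explicit, and are bounded in terms of $A$, the doubling constant of $\mu$, $\alpha_0$ and $p_0$. Since $1+|x|_A$ is dominated by a power of $1+|x|$ \cite[Lemma 2.2]{BH}, a large $n$ meets all the requirements. The pairing of $f\in\E$ with a molecule is also defined there. It is the usual pairing whenever one of its two arguments lies in $\Sch_0$.

The passage from $\Z^d$ to $\Lambda$ is a relabeling, as in \cite{CMR}.

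\begin{coro}\label{coro_mol}
Theorem \ref{th_mol} holds with $\Lambda$ in place of $\Z^d$ and the same $n$. The series $S_Mc$ converges unconditionally in $\Sch'/\mathcal P$, and also in $\E$ if $p,q<\infty$.
\end{coro}

\begin{proof}
Split $M$ into families $M^s$ indexed by $\Z\times\Z^d$, in the same way as sequences were split. By \eqref{eq_trans}, $\norm{M^s}_n\lesssim\norm M_n$. Since $(C_Mf)^s=C_{M^s}f$ and $S_Mc=\sum_sS_{M^s}c^s$, the bounds follow. Membership in $\e(\Lambda)$ depends only on $|c|$, so $\sum_\gamma c_\gamma\ip{m_\gamma}v$ converges absolutely for each $v\in\Sch_0$. If $p,q<\infty$, the finite truncations of $c$ tend to $c$ in $\e(\Lambda)$ by dominated convergence, which gives convergence in $\E$.
\end{proof}

\section{Explicit balayage of Dirac measures}\label{sec_bal}

Let $\Omega:=\pi(\Z+\frac12)$.

\begin{lemma}\label{lem_fourier}
For $0<\theta<\pi/2$ there are real numbers $c_\omega$, $\omega\in\Omega$, such that
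\begin{equation}\label{eq_fourier}
e^{i\theta t}=\cos\theta+\sum_{\omega\in\Omega}c_\omega e^{i\omega t}\quad(|t|\le1),
\qquad
\sum_{\omega\in\Omega}|c_\omega|=\sin\theta .
\end{equation}
\end{lemma}

\begin{proof}
The functions $e^{i\omega t}$ form an orthonormal basis of $L^2([-1,1],dt/2)$. Since $\cos\omega=0$, the coefficients of $e^{i\theta t}-\cos\theta$ are
\[
c_\omega=\frac{\sin(\omega-\theta)}{\omega-\theta}-\cos\theta\,\frac{\sin\omega}\omega
=\sin\omega\,\frac{\theta\cos\theta}{\omega(\omega-\theta)} .
\]
They are summable, so the expansion holds at every point of $[-1,1]$. The last fraction is positive because $|\omega|\ge\pi/2>\theta$, and $\sin\omega=\pm1$. Hence $c_\omega e^{i\omega}=i|c_\omega|$, and at $t=1$ the expansion reads $i\sin\theta=i\sum_\omega|c_\omega|$.
\end{proof}

\begin{lemma}\label{lem_sampling}
Let $r>0$ satisfy $r\rho(\Lambda)<1/4$, and let $\xi_0\in\R^d$. There are Borel functions $u_\lambda$, $\lambda\in\Lambda$, with $|u_\lambda(x)|\le C_N(1+|x-\lambda|)^{-N}$ for every $N$, such that
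\begin{equation}\label{eq_sampling}
g(x)=\sum_{\lambda\in\Lambda}g(\lambda)u_\lambda(x),\qquad x\in\R^d,
\end{equation}
for every $g\in\Sch$ with $\supp\hat g\subseteq\overline B_r(\xi_0)$.
\end{lemma}

\begin{proof}
Choose $R>r$ with $\theta:=2\pi R\rho(\Lambda)<\pi/2$. Let $\nu(x)$ be the point of $\Lambda$ nearest to $x$, with ties broken by a fixed enumeration of $\Lambda$, and put
\[
x_\omega:=\nu(x)+\frac\omega\theta\,(x-\nu(x)).
\]
These are Borel functions of $x$.

Let $h\in\Sch$ with $\supp\hat h\subseteq\overline B_R(0)$. For $|\xi|\le R$, the number $t=2\pi\xi\cdot(x-\nu(x))/\theta$ lies in $[-1,1]$. Insert it in \eqref{eq_fourier}, multiply by $\hat h(\xi)e^{2\pi i\xi\cdot\nu(x)}$ and integrate in $\xi$. This gives
\begin{equation}\label{eq_step}
h(x)=\cos\theta\,h(\nu(x))+\sum_\omega c_\omega h(x_\omega).
\end{equation}

Consider the Banach space of bounded maps $a:\R^d\to\ell^1(\Lambda)$ with Borel coordinates $a_\lambda$, normed by $\sup_x\norm{a(x)}_{\ell^1}$. Write $\delta_\lambda$ for the unit vectors of $\ell^1(\Lambda)$. The right-hand side of
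\begin{equation}\label{eq_fixed}
a(x)=\cos\theta\,\delta_{\nu(x)}+\sum_\omega c_\omega a(x_\omega)
\end{equation}
is a contraction of this space with ratio $\sin\theta$, so \eqref{eq_fixed} has a solution $a$. By \eqref{eq_step} and \eqref{eq_fixed}, the bounded function $F(x):=h(x)-\sum_\lambda a_\lambda(x)h(\lambda)$ satisfies $F(x)=\sum_\omega c_\omega F(x_\omega)$. Thus $\sup|F|\le\sin\theta\,\sup|F|$, and so $F=0$.

Fix $\eta\in\Sch$ with $\eta(0)=1$ and $\supp\hat\eta\subseteq\overline B_{R-r}(-\xi_0)$. Given $g$ and $x$, the function $h=g\cdot T_x\eta$ has $\supp\hat h\subseteq\overline B_R(0)$. For this $h$, the equality $F(x)=0$ is \eqref{eq_sampling} with
\[
u_\lambda(x):=a_\lambda(x)\,\eta(\lambda-x).
\]
The decay of $u_\lambda$ follows from that of $\eta$, because $a$ is bounded.
\end{proof}

\section{Painless decompositions of Besov-Triebel-Lizorkin spaces}\label{sec_main}

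Together with Remark \ref{rem_exist}, the next result gives the theorem stated in the Introduction.

\begin{theo}\label{th_band}
Let $\psi$ be a painless window and let $\Psi=\{\psi_{j,\lambda}:=D_{A^j}T_\lambda\psi\}$. There are functions $\tpsi_\lambda\in\Sch$, with Fourier transforms supported in $\supp\hat\psi$, such that $\tPsi=\{\tpsi_{j,\lambda}:=D_{A^j}\tpsi_\lambda\}$ is a family of molecules of every order and the following holds for every space $\E$, with $\alpha\in\R$ and $0<p,q\le\infty$.
\begin{itemize}
\item[(a)] The operators $C_\Psi,C_\tPsi:\E\to\e(\Lambda)$ and $S_\Psi,S_\tPsi:\e(\Lambda)\to\E$ are bounded.
\item[(b)] For $f\in\E$,
\[
f=\sum_{j,\lambda}\ip f{\psi_{j,\lambda}}\tpsi_{j,\lambda}
=\sum_{j,\lambda}\ip f{\tpsi_{j,\lambda}}\psi_{j,\lambda}.
\]
Both series converge unconditionally in $\Sch'/\mathcal P$, and in $\E$ if $p,q<\infty$.
\item[(c)] For $f\in\E$, $\norm f_\E\approx\norm{C_\Psi f}_{\e(\Lambda)}\approx\norm{C_\tPsi f}_{\e(\Lambda)}$.
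\end{itemize}
\end{theo}

\begin{proof}
\emph{Step 1: the dual system.} By \eqref{eq_geo}, the sum $H(\xi):=\sum_j|\hat\psi((A^t)^j\xi)|^2$ is locally finite on $\R^d\setminus\{0\}$. So $H$ is smooth there, and it is positive by (P2). Define $\tau\in\Sch$ by $\hat\tau:=\hat\psi/H$. With the functions $u_\lambda$ of Lemma \ref{lem_sampling}, put
\[
\tpsi_\lambda:=\tau*u_\lambda .
\]
Since $T_{-\lambda}\tpsi_\lambda=\int u_\lambda(\lambda+y)\,T_y\tau\,dy$, inequality \eqref{eq_trans} gives, for every $n$,
\begin{equation}\label{eq_dual}
\norm{T_{-\lambda}\tpsi_\lambda}_n\le\norm\tau_n\int|u_\lambda(\lambda+y)|\,(1+|y|)^{n+d+1}\,dy\le C_n .
\end{equation}
The Fourier transforms of $\psi$ and $\tpsi_\lambda$ are supported in $K$, so all their moments vanish. Hence $\Psi$ and $\tPsi$ are families of molecules of every order. Corollary \ref{coro_mol} gives (a) and the convergence claimed in (b). It remains to identify the sums.

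\emph{Step 2: one scale.} Let $\zeta:=|\hat\psi|^2/H$, and let $P_j$ be the Fourier multiplier with symbol $\zeta((A^t)^j\cdot)$. Then $P_j=D_{A^j}P_0D_{A^{-j}}$. Given $v\in\Sch$, define $g$ by $\hat g:=\hat v\,\overline{\hat\psi}$, so that $g(\lambda)=\ip v{T_\lambda\psi}$ and $\tau*g=P_0v$. Convolving the uniformly convergent series \eqref{eq_sampling} with $\tau$, we get the first equality in
\begin{equation}\label{eq_scale}
P_0v=\sum_\lambda\ip v{T_\lambda\psi}\tpsi_\lambda=\sum_\lambda\ip v{\tpsi_\lambda}T_\lambda\psi .
\end{equation}
Both series converge in $\Sch$ by \eqref{eq_sum}. Indeed, by \eqref{eq_trans} and \eqref{eq_dual}, the coefficients decay rapidly in $\lambda$, while each norm $\norm\cdot_n$ of $\tpsi_\lambda$ and of $T_\lambda\psi$ grows at most polynomially. The second equality is the adjoint of the first, because $\zeta$ is real.

\emph{Step 3: all scales.} For $v\in\Sch_0$ we have Calder\'on's formula $v=\sum_jP_jv$, with convergence in $\Sch$. To see this, note that $\sum_j\zeta((A^t)^j\xi)=1$ for $\xi\ne0$, since $H(A^t\xi)=H(\xi)$. Each derivative of $\zeta((A^t)^j\cdot)$ grows at most exponentially in $|j|$ and is supported in $(A^t)^{-j}K$. On that set, by \eqref{eq_geo}, each function $(1+|\xi|)^n\partial^\beta\hat v(\xi)$ is $O(\kappa^{-N|j|})$ for every $N$, because $\hat v$ vanishes to infinite order at $0$ and at infinity.

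Dilating \eqref{eq_scale} and summing over $j$, we obtain
\[
v=\sum_j\sum_\lambda\ip v{\psi_{j,\lambda}}\tpsi_{j,\lambda}
=\sum_j\sum_\lambda\ip v{\tpsi_{j,\lambda}}\psi_{j,\lambda}
\qquad\text{in }\Sch_0 .
\]
Pairing with $f\in\E$ gives $\ip fv=\ip{S_\Psi C_\tPsi f}v=\ip{S_\tPsi C_\Psi f}v$, which proves (b). Finally,
\[
\norm f_\E=\norm{S_\tPsi C_\Psi f}_\E\lesssim\norm{C_\Psi f}_{\e(\Lambda)}\lesssim\norm f_\E,
\]
and the same holds with $\Psi$ and $\tPsi$ interchanged. This proves (c).
\end{proof}

\section{Compactly supported windows}\label{sec_compact}

\begin{theo}\label{th_compact}
Fix $A$, $\Lambda$ and $\mu$, and let $N\in\N$ and $\alpha_0,p_0>0$. There are a function $\varphi\in C_c^\infty(\R^d)$, with vanishing moments up to order $N$, and a family of molecules $\tPhi$ with the following properties. Let $\Phi:=W(\varphi,A,\Lambda)$, and let $\E$ be any space with $|\alpha|\le\alpha_0$ and $p_0\le p,q\le\infty$. Then $\tPhi\subseteq\E$, and part \textup{(a)} of Theorem \ref{th_band} holds for $\Phi,\tPhi$. If $p,q<\infty$, so do parts \textup{(b)} and \textup{(c)}.
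\end{theo}

As in \cite{CMR}, the window $\varphi$ is a perturbation of a painless window $\psi$. We correct the dual just once, in the Banach space $\Mol_n(\Lambda)$, so that no operator has to be inverted on the spaces $\E$. Fix $\psi$ and $\tPsi$ as in Theorem \ref{th_band}.

\begin{lemma}\label{lem_pert}
For every $n$ there is $\varphi\in C_c^\infty(\R^d)$, with vanishing moments up to order $n$, such that, with $g:=\psi-\varphi$, the formula
\[
(\mathcal RM)_\gamma:=\sum_{\gamma'\in\Z\times\Lambda}\ip{\tpsi_\gamma}{U_{\gamma'}g}\,m_{\gamma'}
\]
defines an operator of norm at most $1/2$ on $\Mol_n(\Lambda)$.
\end{lemma}

\begin{proof}
At first let $g\in\Sch$ be arbitrary. Put $L:=n+2d+2$ and
\[
\sigma_l:=\max_{|\beta|\le L}\ \sup_{\xi\in(A^t)^lK}|\partial^\beta\hat g(\xi)|,\qquad l\in\Z .
\]
For $\gamma=(j,\lambda)$ and $\gamma'=(j+l,\lambda')$ we have $U_\gamma^{-1}U_{\gamma'}=T_zD_{A^l}$, where $z:=A^l\lambda'-\lambda$. For a large enough $b>1$, depending only on $A$ and $n$,
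\begin{align*}
\norm{U_\gamma^{-1}m_{\gamma'}}_n&\lesssim b^{|l|}(1+|z|)^{n+d+1}\norm M_n,\\
|\ip{\tpsi_\gamma}{U_{\gamma'}g}|&\lesssim b^{|l|}(1+|z|)^{-L}\sigma_l,\\
\sum_{\lambda'\in\Lambda}(1+|z|)^{-d-1}&\lesssim b^{|l|},
\end{align*}
with constants independent of $g$, $M$ and the indices. The first estimate follows from \eqref{eq_trans} and the chain rule. For the second, let $v:=T_{-\lambda}\tpsi_\lambda$ and write
\[
\ip{\tpsi_\gamma}{U_{\gamma'}g}
=|\det A|^{l/2}\int\hat v(\xi)\,\overline{\hat g((A^t)^l\xi)}\,e^{2\pi iz\cdot\xi}\,d\xi .
\]
The function $\hat v$ is supported in $K$, and by \eqref{eq_dual} each of its derivatives is bounded independently of $\lambda$. Integrating by parts up to $L$ times gives the estimate. The third follows from \eqref{eq_sum}, since $|\lambda'-A^{-l}\lambda|\le\norm{A^{-l}}\,|z|$. Together, the three estimates yield
\begin{equation}\label{eq_R}
\sup_\gamma\sum_{\gamma'}|\ip{\tpsi_\gamma}{U_{\gamma'}g}|\,\norm{U_\gamma^{-1}m_{\gamma'}}_n
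\lesssim\norm M_n\sum_{l\in\Z}b^{3|l|}\sigma_l .
\end{equation}

Now fix an integer $s$ with $\kappa^{2s-L}>b^3$. Since $0\notin K$, we can write $\psi=\Delta^s\psi_0$ with $\psi_0\in\Sch$, where $\Delta$ is the Laplacian. Let $\varphi:=\Delta^s\varphi_0$ with $\varphi_0\in C_c^\infty$. Its moments of order less than $2s$ vanish, and $2s>L>n$. For $g=\psi-\varphi$ we have $\hat g=(-4\pi^2|\xi|^2)^s(\hat\psi_0-\hat\varphi_0)$. As $C_c^\infty$ is dense in $\Sch$, for any $\varepsilon>0$ we can choose $\varphi_0$ so that
\[
|\partial^\beta\hat g(\xi)|\le\varepsilon\min(|\xi|,|\xi|^{-1})^{2s-L},\qquad|\beta|\le L,\ \xi\ne0 .
\]
By \eqref{eq_geo}, $\sigma_l\le C_s\,\varepsilon\,\kappa^{-(2s-L)|l|}$. For small $\varepsilon$, the left-hand side of \eqref{eq_R} is therefore at most $\frac12\norm M_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_compact}]
Choose $n\ge N$ so that Corollary \ref{coro_mol} applies to all the spaces in the statement, and also to $L^2(\R^d)$. The latter is the unweighted space $\dot F^{0,2}_2$, and its sequence space is $\ell^2$. With $\varphi$ and $\mathcal R$ from Lemma \ref{lem_pert}, let
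\[
\tPhi=\{\tphi_\gamma\}_\gamma:=(I-\mathcal R)^{-1}\tPsi .
\]
Both $\Phi$ and $\tPhi$ belong to $\Mol_n(\Lambda)$, which gives (a). Each $\tphi_\gamma$ lies in $\E$, being the image of a unit sequence under $S_\tPhi$.

The equation $\tPhi=\tPsi+\mathcal R\tPhi$ says that $\tphi_\gamma=\tpsi_\gamma+S_\tPhi(C_\Psi-C_\Phi)\tpsi_\gamma$ for every $\gamma$. Hence, as operators from $\ell^2$ to $L^2$,
\[
S_\tPhi=\bigl(I+S_\tPhi(C_\Psi-C_\Phi)\bigr)S_\tPsi .
\]
Compose on the right with $C_\Psi$ and use $S_\tPsi C_\Psi=I$. The term $S_\tPhi C_\Psi$ cancels, leaving $S_\tPhi C_\Phi=I$ on $L^2$. Taking adjoints gives $S_\Phi C_\tPhi=I$ on $L^2$.

In particular, both identities hold on the linear span of $\Psi$. If $p,q<\infty$, this span is dense in $\E$ by Theorem \ref{th_band}(b), so the identities extend to $\E$ by continuity. Together with Corollary \ref{coro_mol} this proves (b), and (c) follows as before.
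\end{proof}

\section{Generalizations and extensions}\label{sec_ext}

The Euclidean structure enters the proof of Lemma \ref{lem_sampling} only through the inequality $|\xi\cdot y|\le|\xi|\,|y|$. Theorem \ref{th_band} therefore remains true if the ball in (P1) is taken in any norm and the gap $\rho(\Lambda)$ is measured in the dual norm. This is the condition for convex spectra considered in \cite{OU}.

The last section of \cite{CMR} asks for a computable approximate dual, and equation \eqref{eq_fixed} provides one. Restrict its sum to $|\omega|\le J$ and iterate $k$ times, starting from $0$. The resulting sequence $a^{(k)}(x)$ is finitely supported and is found by finitely many nearest-point searches. Since $c_\omega=O(\omega^{-2})$, the errors $\varepsilon_k:=\sup_x\norm{a(x)-a^{(k)}(x)}_{\ell^1}$ satisfy $\varepsilon_{k+1}\le\varepsilon_k\sin\theta+C/J$. Hence $\varepsilon_k\lesssim\sin^k\theta+1/J$. Let $\tPsi^{(k)}$ be the system built from $a^{(k)}$ in place of $a$. The construction is linear in $a$, so \eqref{eq_dual} gives $\norm{\tPsi-\tPsi^{(k)}}_n\le C_n\varepsilon_k$ for every $n$. By Corollary \ref{coro_mol}, in every space $\E$,
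\[
\norm{f-S_{\tPsi^{(k)}}C_\Psi f}_\E\le C_\E\,\bigl(\sin^k\theta+1/J\bigr)\norm f_\E .
\]

\end{document}
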